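\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, enumitem}
\usepackage[breaklinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fol}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{remdef}[prop]{Definition and Remark}
\newtheorem{exmp}[prop]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}

\title{The three types of Tits cones of Weyl groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

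\begin{document}

\begin{abstract}
We determine the shape of the cone in the correspondence between Weyl groupoids and crystallographic Tits arrangements. The Tits cone of an irreducible Weyl groupoid with root system is the whole space, is a half-space, or contains no line. In rank at least three, the half-spaces correspond to the infinite sets of real roots which are finite modulo an integral vector.
\end{abstract}

\maketitle

\section{Introduction}

The reflections of a Nichols algebra are recorded by a Weyl groupoid, which plays the part that the Weyl group plays for a Kac--Moody algebra, see \cite{HY08}, \cite{CH09}, \cite{HS20}. The finite Weyl groupoids were classified in \cite{CH15}, and by \cite{Cu11} they may be viewed as finite crystallographic arrangements.

Cuntz, M\"uhlherr and Weigel \cite{CMW18} removed the finiteness assumption. They proved that connected, simply connected Cartan graphs permitting a root system correspond to crystallographic arrangements on open convex cones. They also proposed to sort Nichols algebras by the shape of this Tits cone, beginning with half-spaces. Their theorem leaves open which shapes occur. For Weyl groups the answer is the trichotomy of Vinberg \cite{Vi71}, see also \cite[Chapters 4 and 5]{Kac90}. Its proof rests on a single Cartan matrix and on a group acting transitively on the chambers, and a Weyl groupoid has neither.

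We prove that the trichotomy nevertheless holds for all Weyl groupoids with root system. Call a connected Cartan graph \emph{irreducible} if its Cartan matrices are indecomposable. For an object $a$ of a Cartan graph with index set $I$ put
\[ Z^a:=\{u\in\RR^I \mid w(u)\in\RR_{\ge0}^I \text{ for all objects } b \text{ and all } w\in\Hom(a,b)\}. \]

\begin{theo}[Cor.\ \ref{cor:main}]\label{intro1}
Every irreducible, connected, simply connected Cartan graph permitting a root system has exactly one of the following types. The correspondence of \cite{CMW18} restricts to a bijection between the graphs of each type and the irreducible crystallographic Tits arrangements with reduced root system whose Tits cone $T\subseteq V$ has the shape indicated.
\[
\begin{array}{lll}
\mathrm{(Fin)} & Z^a=\{0\}, & T=V,\\
\mathrm{(Aff)} & Z^a \text{ is a ray}, & T \text{ is a half-space},\\
\mathrm{(Ind)} & Z^a \text{ has non-empty interior},\quad & T \text{ contains no affine line}.
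\end{array}
\]
\end{theo}

\begin{theo}[Cor.\ \ref{cor:main}]\label{intro2}
Let $\Cc$ be such a Cartan graph, of rank $r\ge3$. Then $\Cc$ is of type $\mathrm{(Aff)}$ if and only if its set of real roots at $a$ is infinite, but finite modulo $\ZZ\delta$ for some $\delta\in\ZZ^I$.

In this case all proper residues of $\Cc$ are finite, and $Z^a$ is spanned by a primitive vector $\delta\in\NN^I$. For fixed $r$ there are only finitely many possibilities for the Cartan matrix at $a$, for $\delta$, and, up to isomorphism, for the image of the real roots in $\ZZ^I/\ZZ\delta$.
\end{theo}

Neither the number of objects nor the Cartan entries are assumed to be bounded. Theorem \ref{intro1} is false for Tits arrangements which are not crystallographic, and Theorem \ref{intro2} is false in rank two. Theorem \ref{intro2} does not assert periodicity: there are uncountably many graphs of type (Aff) in each rank $r\ge4$. Examples are given in Section \ref{sec:ex}.

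Since \cite{CMW18} appeared, its framework has been extended in several directions. Heckenberger and Schneider \cite[Section 9.2]{HS20} reduce the existence of a root system to conditions on pairs of indices. Gorelik, Hinich and Serganova \cite{GHS23} give a version of the correspondence without integrality. Dyer and Gimenez \cite{DG26} construct Tits cones for Brink--Howlett groupoids. As far as we know, the shape of the cone has only been studied for special families. For Kac--Moody superalgebras, finite and affine type are defined in \cite[Section 7]{GHS22} by an intersection of positive cones like $Z^a$, and indefinite type is defined as the remaining case. Li and Liu \cite{LL26} show that a standard Cartan graph with an affine Cartan matrix yields a half-space. Cuntz \cite{Cu14}, \cite{Cu26} obtains classification results and sharp bounds for affine arrangements of rank three with a special vertex. There, finitely many parallel classes and integral shifts are hypotheses, whereas in Theorem \ref{intro2} they are conclusions.

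We borrow three tools from the finite theory in \cite{CH12} and \cite{Cu21}: strings of roots, the polygon of roots around a residue of rank two, and counting roots modulo an integer. In those papers it is essential that any two hyperplanes meet in $T$, which fails here.

The sections are arranged as follows. Section \ref{sec:tits} fixes the notation and collects elementary facts. In Section \ref{sec:line} we show that a line in $T$ forces all proper residues to be finite and sorts the hyperplanes transversal to it into finitely many nested families. Section \ref{sec:width} treats arrangements of rank three made of finitely many such families. The main results are deduced in Section \ref{sec:types}.

\section{Tits arrangements}\label{sec:tits}

\subsection{The correspondence}

Let $V=\RR^r$ and $I=\{1,\dots,r\}$. For $\alpha\in V^\ast$ write $\alpha^\perp=\ker\alpha$ and $\alpha^+=\alpha^{-1}(\RR_{>0})$. Linear spans are denoted by $\langle\cdot\rangle$.

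\begin{defi}
Let $T\subseteq V$ be an open convex cone, and let $\AAA$ be a set of linear hyperplanes which all meet $T$ and which is locally finite in $T$. The \emph{chambers} are the components of $T\setminus\bigcup_{H\in\AAA}H$. The pair $(\AAA,T)$ is a \emph{Tits arrangement} if every chamber is an open simplicial cone with all its walls in $\AAA$.

A \emph{reduced root system} $R\subset V^\ast$ consists of two forms $\pm\alpha$ with $\alpha^\perp=H$ for each $H\in\AAA$. For a chamber $K$ let $B^K$ be the set of roots which are positive on $K$ and define walls of $K$. We call $(\AAA,T,R)$ a \emph{crystallographic arrangement} if $R\subset\pm\sum_{\alpha\in B^K}\NN_0\alpha$ for all $K$.
\end{defi}

\begin{defi}
A \emph{Cartan graph} consists of a set of objects, involutions $\rho_i$ ($i\in I$) of this set, and a generalized Cartan matrix $C^a=(c_{ij}^a)$ for each object $a$, such that $c^{\rho_i(a)}_{ij}=c_{ij}^a$. In particular $c_{ij}^a\le0$ for $i\neq j$, and $c^a_{ij}=0$ implies $c^a_{ji}=0$. Its \emph{Weyl groupoid} is generated by the maps $e_j\mapsto e_j-c^a_{ij}e_i$ of $\ZZ^I$, viewed as morphisms $a\to\rho_i(a)$. The \emph{real roots} at $a$ are the images of the $e_j$ under morphisms with target $a$. For the axioms of a root system we refer to \cite[Section 3.2]{CMW18}. They enter only through the next theorem.
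\end{defi}

\begin{theo}[{\cite[Theorem 1.1, Sections 3 and 4]{CMW18}}]\label{thm:CMW}
Up to equivalence, connected, simply connected Cartan graphs permitting a root system correspond bijectively to crystallographic arrangements. The objects are the chambers. The bases $B^K=\{\alpha_1^K,\dots,\alpha_r^K\}$ are indexed such that $\rho_i(K)$ is adjacent to $K$ along $(\alpha_i^K)^\perp$ and
\begin{equation}\label{eq:flip}
\alpha_j^{\rho_i(K)}=\alpha_j^K-c^K_{ij}\alpha_i^K.
\end{equation}
The morphism $K\to K'$ is the change of coordinates from $B^K$ to $B^{K'}$, and the real roots at $K$ are the coordinate vectors of the elements of $R$.
\end{theo}

Throughout, $(\AAA,T,R)$ is a crystallographic arrangement of rank $r$. Every $B^K$ is a basis of the lattice $Q=\ZZ R$. The dual basis $v_1^K,\dots,v_r^K$ of the dual lattice $\Lambda\subset V$ consists of the \emph{vertices} of $K$. Every root lies in some $B^K$ and is therefore primitive in $Q$. The word \emph{rational} refers to these lattices.

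\begin{remdef}\label{rem:facts}
For $J\subseteq I$, the \emph{$J$-residue} $\KKK_J(K)$ is the orbit of $K$ under the $\rho_j$, $j\in J$. It has \emph{rank} $|J|$ and is \emph{proper} if $J\ne I$. We use the following facts from \cite[Sections 2 and 4]{CMW17}, see also \cite[Section 5.1]{CMW18}.
\begin{enumerate}[label=\roman*)]
\item A minimal gallery crosses exactly the hyperplanes separating its first and last chamber, each of them once.
\item $\KKK_J(K)$ consists of the chambers having the face spanned by the $v_i^K$, $i\notin J$. It contains every minimal gallery between two of its chambers. The roots in $\langle\alpha_j^K\mid j\in J\rangle$ are the $\alpha_j^{K'}$ with $j\in J$ and $K'\in\KKK_J(K)$. We call them the roots of the residue.
\item $\KKK_J(K)$ is finite if and only if the relative interior of this face lies in $T$. In particular, $R$ is finite if and only if $T=V$.
\end{enumerate}
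The arrangement is \emph{locally spherical} if all proper residues are finite. In this case every non-zero point of a closed chamber lies in $T$.
\end{remdef}

\begin{lem}\label{descent}
Assume that $x\in V$ lies in no closed chamber, and let $K_0$ be a chamber. Then there are a gallery $K_0,K_1,\dots$ and pairwise distinct roots $\beta_t\in B^{K_{t-1}}$, $t\ge1$, which are positive on $K_0$ and negative at $x$.
\end{lem}
\begin{proof}
Choose $\beta_t\in B^{K_{t-1}}$ with $\beta_t(x)<0$, and let $K_t$ be adjacent to $K_{t-1}$ along $\beta_t^\perp$. This step removes $\beta_t$ from the set of roots which are positive on the current chamber and negative at $x$, and it adds nothing to this set.
\end{proof}

\subsection{Dynkin graphs}

Let $\Gamma^K$ be the graph on $I$ in which $i\ne j$ are adjacent if $c_{ij}^K\neq0$. The next lemma is well known, compare \cite[Section 4]{CH09}.

\begin{lem}\label{commute}
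If $c^K_{ij}=0$, then $\rho_i\rho_j(K)=\rho_j\rho_i(K)$, and $C^K$ and $C^{\rho_j(K)}$ have the same $i$-th row.
\end{lem}
\begin{proof}
We have $c_{ij}=c_{ji}=0$ throughout $\KKK_{\{i,j\}}(K)$. So the roots of this residue are $\pm\alpha_i^K,\pm\alpha_j^K$, and it has four chambers. For $k\neq i,j$, computing $\alpha_k$ at $\rho_i\rho_j(K)=\rho_j\rho_i(K)$ in both ways gives
\[ c^K_{jk}\alpha_j^K+c_{ik}^{\rho_j(K)}\alpha_i^K=c^K_{ik}\alpha_i^K+c_{jk}^{\rho_i(K)}\alpha_j^K. \]
Now compare the coefficients of $\alpha_i^K$.
\end{proof}

Hence the components of the subgraph induced on $J$ are the same for all chambers of a $J$-residue. We call $(\AAA,T,R)$ \emph{irreducible} if one, and thus every, $\Gamma^K$ is connected.

\begin{lem}\label{path}
Let $k_0,\dots,k_n$ be an induced path in $\Gamma^K$ and $K'=\rho_{k_1}\cdots\rho_{k_n}(K)$. Then $\alpha_{k_0}^{K'}=\alpha_{k_0}^K+\sum_{a=1}^n d_a\alpha^K_{k_a}$ with all $d_a>0$.
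\end{lem}
\begin{proof}
Let $n\ge1$. Applying $\rho_{k_n}$ adds a positive multiple of $\alpha_{k_n}$ to $\alpha_{k_{n-1}}$. For $a\le n-2$ it changes neither $\alpha_{k_a}$ nor, by Lemma \ref{commute}, the $k_a$-th row of the Cartan matrix. So $k_0,\dots,k_{n-1}$ remains an induced path, and we conclude by induction.
\end{proof}

\begin{lem}\label{cells}
Let $k\notin J$ and $K'\in\KKK_J(K)$.
\begin{enumerate}[label=\roman*)]
\item $\alpha_k^{K'}\in\alpha_k^K+\sum_{j\in J}\NN_0\alpha_j^K$.
\item If $k$ has no neighbour in $J$ in $\Gamma^K$, then $\alpha_k^{K'}=\alpha_k^K$, and $C^{K'}$ and $C^K$ have the same $k$-th row.
\item If $k$ has a neighbour in $J$ in $\Gamma^K$, then the chambers $K''\in\KKK_J(K)$ with $\alpha_k^{K''}=\alpha_k^{K'}$ lie in a single residue of rank less than $|J|$.
\end{enumerate}
\end{lem}
\begin{proof}
Part ii) follows from Lemma \ref{commute} and \eqref{eq:flip}. Take a minimal gallery $K=K_0,\dots,K_n=K'$ with $K_t=\rho_{j_t}(K_{t-1})$. The roots $\beta_t=\alpha_{j_t}^{K_{t-1}}$ of the residue are positive on $K$, and
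\[ \alpha_k^{K'}-\alpha_k^K=-\sum_t c^{K_{t-1}}_{j_tk}\beta_t. \]
This gives i).

By ii), the hypothesis of iii) holds at every chamber of the residue. So it suffices to bound the set of $K'$ with $\alpha_k^{K'}=\alpha_k^K$. For such $K'$ all coefficients in the sum above vanish. By Lemma \ref{commute} the $k$-th row is constant along the gallery. Hence all $j_t$ lie in the proper subset $\{j\in J\mid c_{kj}^K=0\}$ of $J$.
\end{proof}

The irreducibility in the following lemma is known for finite simplicial arrangements, see \cite{CM19}.

\begin{lem}\label{restr}
Let $(\AAA,T,R)$ be irreducible and locally spherical. Let $X=\langle v_i^K\mid i\in D\rangle$ with $|D|\ge3$. The hyperplanes $H\cap X$ of $X$ with $H\in\AAA$ which meet $T$ form an irreducible, locally spherical crystallographic arrangement on $T\cap X$. Its roots are positive multiples of restrictions of roots.
\end{lem}
\begin{proof}
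(Compare \cite[Section 5.2]{CMW18}.) Since $X$ is an intersection of elements of $\AAA$, the new chambers are the open faces of dimension $|D|$ of old chambers which lie in $X$. Each is spanned by a basis of $\Lambda\cap X$ consisting of vertices. These vertices lie in $T$, so the walls of the new chambers belong to the new arrangement. Take as roots the primitive integral forms on $\Lambda\cap X$ defining its hyperplanes. Then every root basis is dual to a basis of $\Lambda\cap X$, which gives the crystallographic property.

Suppose that $i,j\in D$ are joined in $\Gamma^K$ by a path with no inner point in $D$. Lemma \ref{path}, applied to a shortest such path, gives a root restricting to $\alpha_i^K|_X+d\,\alpha_j^K|_X$ with $d>0$. It vanishes at a third vertex in $T\cap X$, so it defines a hyperplane of the new arrangement. Thus $i$ and $j$ are adjacent in the new Dynkin graph, which is therefore connected.
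\end{proof}

\subsection{Residues of rank two}

\begin{remdef}
Two non-proportional roots $\alpha,\beta$ \emph{cross} if $\alpha^\perp\cap\beta^\perp\cap T\ne\emptyset$. Considering a generic point of this set, we see that $R\cap\langle\alpha,\beta\rangle$ is then the set of roots of a finite residue of rank two. If this residue has $2m$ roots, then it has $2m$ chambers, and we call $m$ its \emph{size}. Two angularly consecutive roots of the residue are of the form $\alpha_i^K,-\alpha_j^K$, so they form a basis of $Q\cap\langle\alpha,\beta\rangle$. We write $\Vol(\alpha,\beta)$ for the index of $\ZZ\alpha+\ZZ\beta$ in this lattice.
\end{remdef}

The following is a variant of \cite[Lemma 3.4]{CH12}.

\begin{lem}\label{string}
Let $\alpha,\beta$ be crossing roots with $\alpha(v)=\beta(v)=1$ for some $v\in\Lambda$. Write $\beta-\alpha=d\eta$ with $d\ge1$ and $\eta\in Q$ primitive. Then $\alpha+t\eta\in R$ for $t=0,\dots,d$. If $d\ge2$, then $\eta\in R$.
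\end{lem}
\begin{proof}
The vector $\alpha+t\eta$ is an $\NN_0$-combination of two consecutive roots in the cone spanned by $\alpha$ and $\beta$. Both are at least $1$ at $v$, so it equals one of them.

If $\eta\notin R$, then no root in $\langle\alpha,\beta\rangle$ vanishes at $v$. Those which are positive at $v$ are then $\NN_0$-combinations of two roots $\alpha_i^K,\alpha_j^K$ which are positive at $v$. This forces $\{\alpha,\beta\}=\{\alpha_i^K,\alpha_j^K\}$, and hence $d=1$.
\end{proof}

\begin{fol}\label{bounded}
If $\KKK_{\{i,j\}}(K)$ is finite of size $m$, then $|c_{ij}^K|\le m$, and $\Vol$ is bounded on its roots in terms of $m$. If all residues of rank two are finite of size at most $m$, then the base change between chambers at distance $n$ has entries of absolute value at most $(m+1)^n$.
\end{fol}
\begin{proof}
For $c^K_{ij}\neq0$, Lemma \ref{string} applied to $\alpha_j^K$, $\alpha_j^K-c^K_{ij}\alpha_i^K$ and $v_j^K$ yields $|c_{ij}^K|+1$ pairwise non-proportional roots of the residue. The rest follows from \eqref{eq:flip}, since a residue of size $m$ has diameter $m$.
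\end{proof}

\section{Tits cones containing a line}\label{sec:line}

Let $L:=\ol T\cap-\ol T$ be the largest subspace of $\ol T$. Since $\ol T+T\subseteq T$, we have $T+L=T$. The cone $T$ contains an affine line if and only if $L\ne0$. In this section $(\AAA,T,R)$ is irreducible of rank $r\ge3$, and $0\ne\ell\in L$.

\subsection{A bound in rank two}

\begin{prop}\label{sizebound}
Let $\KKK=\KKK_{\{i,j\}}(K)$ be a finite residue whose roots do not all vanish at $\ell$. Then its size $m$ is less than $m_0:=3\cdot10^6$.
\end{prop}
\begin{proof}
Assume $m\ge m_0$. Choose $k\ne i,j$ adjacent to $i$ or $j$ in $\Gamma^K$. Let $E=\alpha_k^K+\langle\alpha_i^K,\alpha_j^K\rangle$, and let $P\subset E$ be the convex hull of the $\alpha_k^{K'}$, $K'\in\KKK$. All elements of $E$ take the value $1$ at $v_k^K$. By Lemma \ref{cells} i), every $\alpha_k^{K'}$ is a corner of the polygon $P$. By Lemma \ref{cells} iii), each corner comes from at most two chambers. So $P$ has at least $m$ corners.

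\emph{Step 1. If a line $g\subset E$ meets $P$ in a segment whose points are all positive at $\ell$, then any two roots on $g$ cross.}

Otherwise the annihilator of $g$ is disjoint from $T$. By separation, some $\zeta\in\langle g\rangle$ is positive on $T$. Since $T+\RR\ell=T$, we have $\zeta(\ell)=0$. For each $K'\in\KKK$, the form $\zeta$ is a non-negative combination of $\alpha_i^{K'},\alpha_j^{K'},\alpha_k^{K'}$. If $\zeta(v_k^K)=0$, then comparing two opposite chambers of $\KKK$ gives $\zeta=0$. So we may scale $\zeta$ to lie on $g$, and then
\[ \zeta-\alpha_k^{K'}\in\RR_{\ge0}\alpha_i^{K'}+\RR_{\ge0}\alpha_j^{K'}\qquad\text{for all }K'\in\KKK. \]
As $\KKK$ is finite, every linear function on $\langle\alpha_i^K,\alpha_j^K\rangle$ is non-negative on one of these cones. Hence $\zeta$ cannot be strictly separated from $P$. Thus $\zeta\in P\cap g$, contradicting $\zeta(\ell)=0$.

\emph{Step 2. Two long chords.}

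Evaluation at $\ell$ is not constant on $E$, so it vanishes on at most two corners. After replacing $\ell$ by $-\ell$ if necessary, we find $n\ge(m-2)/8$ corners $s_1,\dots,s_n$ which are positive at $\ell$ and congruent modulo $2Q$. Number them along an arc of $\partial P$ whose points are all positive at $\ell$.

For $a\ne b$ write $s_a-s_b=2d_{ab}\eta_{ab}$ with $d_{ab}\ge1$ and $\eta_{ab}\in Q$ primitive. The line through $s_a$ and $s_b$ meets $P$ in $[s_a,s_b]$. By Step 1 and Lemma \ref{string}, $\eta_{ab}$ is a root of $\KKK$, and all lattice points of $[s_a,s_b]$ are roots.

Put $\kappa=\lfloor\sqrt{2m}\rfloor+1$, and call $\{a,b\}$ \emph{short} if $d_{ab}\le\kappa$. At most two chords between corners have a given direction and length. Indeed, among three such chords the middle one would have its endpoints on the sides of the parallelogram spanned by the other two. So there are at most $2m\kappa$ short pairs.

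If each $b$ belonged to at least $\min(b-1,n-b)$ short pairs, their number would be at least
\[ \frac{n(n-2)}8\ge\frac{(m-2)(m-18)}{512}>2m(\sqrt{2m}+1)\ge 2m\kappa, \]
where we use $m\ge m_0$. Hence there are $a<b<c$ with $d_{ab},d_{cb}>\kappa$.

\emph{Step 3. Too many directions.}

For $1\le t,t'\le\kappa$, the points $s_b+2t\eta_{ab}$ and $s_b+2t'\eta_{cb}$ are roots. The line through them strictly separates $s_b$ from $s_a$ and from $s_c$. So it meets $\partial P$ in exactly two points, one on the arc from $s_a$ to $s_b$ and one on the arc from $s_b$ to $s_c$. By Step 1 and Lemma \ref{string}, $t\eta_{ab}-t'\eta_{cb}$ is a multiple of a root of $\KKK$.

Distinct coprime pairs $(t,t')$ give distinct directions. The number of these pairs is at least $\kappa^2(1-\sum_{p\text{ prime}}p^{-2})>\kappa^2/2>m$. But the roots of $\KKK$ have only $m$ directions.
\end{proof}

\subsection{Chains}

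\begin{remdef}\label{def:chain}
A set $F\subseteq R$ is a \emph{chain} if the sets $\alpha^+\cap T$, $\alpha\in F$, are totally ordered by inclusion. The arrangement has \emph{finite width} if $R$ is a finite union of chains. At most one root of a chain vanishes at a given point of $T$. Finite width passes to the arrangements of Lemma \ref{restr}.
\end{remdef}

\begin{fol}\label{colour}
There is an absolute constant $N$ such that two roots $\alpha,\beta$ with $\alpha(\ell)\ne0$ and $\alpha-\beta\in NQ$ never cross. The roots not vanishing at $\ell$ are covered by $2N^r$ chains.
\end{fol}
\begin{proof}
By Corollary \ref{bounded} there is an $N$ which exceeds $\Vol$ on all residues of rank two and size less than $m_0$. If $\alpha$ and $\beta$ crossed, then $N$ would divide $\Vol(\alpha,\beta)$, contrary to Proposition \ref{sizebound}.

Now let $\alpha\neq\beta$ be congruent modulo $NQ$ and positive at $\ell$. If $\alpha/\alpha(\ell)-\beta/\beta(\ell)$ vanished at some $x\in T$, then both roots would vanish at $x-\frac{\alpha(x)}{\alpha(\ell)}\ell\in T$. So this form has constant sign on $T$, and $\alpha^+\cap T$ and $\beta^+\cap T$ are nested. The same applies with $-\ell$ in place of $\ell$.
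\end{proof}

\subsection{Local sphericity}

\begin{prop}\label{locsph}
The arrangement $(\AAA,T,R)$ is locally spherical.
\end{prop}
\begin{proof}
For a vertex $v=v_k^K$ let $\Omega(v)=\{\alpha_k^{K'}\mid K'\in\KKK_{I\setminus\{k\}}(K)\}$. We first show:
\begin{equation}\label{eq:omega}
\text{only finitely many elements of $\Omega(v)$ are non-zero at $\ell$.}
\end{equation}
Let $\alpha=\alpha_k^{K'}$ and $\beta$ be distinct elements of $\Omega(v)$. Since $\beta(v)=1$, the root $\beta$ is positive on $K'$. It is not proportional to $\alpha$, so it is positive on the open facet of $K'$ in $\alpha^\perp$, and this facet lies in $T$. Hence $\beta^+\cap T\not\subseteq\alpha^+$. By symmetry, $\alpha$ and $\beta$ lie in no common chain. Now \eqref{eq:omega} follows from Corollary \ref{colour}.

Suppose that there is an infinite proper residue, and choose one, $\KKK=\KKK_J(K)$, of minimal rank. Then $J$ is connected in the Dynkin graph of each chamber of $\KKK$. Otherwise, by Lemma \ref{commute}, $\KKK$ would be a finite union of residues of smaller rank. By minimality and Lemma \ref{cells} iii):
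\begin{equation}\label{eq:fibres}
\text{if $k\notin J$ has a neighbour in $J$, then $K'\mapsto\alpha_k^{K'}$ has finite fibres on $\KKK$.}
\end{equation}

\emph{Case 1. Some root of $\KKK$ is non-zero at $\ell$.} Fix $k\notin J$ with a neighbour in $J$, and let $K'\in\KKK$. The set $J\cup\{k\}$ is connected in $\Gamma^{K'}$. Take a shortest path in it from $k$ to an index $j$ with $\alpha_j^{K'}(\ell)\ne0$. Lemma \ref{path} yields $K''\in\KKK$ at distance less than $r$ from $K'$ with $\alpha_k^{K''}(\ell)\ne0$. Since $\KKK$ is infinite, there are infinitely many such $K''$. By \eqref{eq:fibres} this contradicts \eqref{eq:omega} for $v_k^K$.

\emph{Case 2. All roots of $\KKK$ vanish at $\ell$.} Take a shortest path $k_0,\dots,k_n,j$ in $\Gamma^K$ with $\alpha_{k_0}^K(\ell)\ne0$ and $j\in J$. Then $k_0,\dots,k_n\notin J$, we have $\alpha_{k_a}^K(\ell)=0$ for $a\ge1$, and $k_0,\dots,k_{n-1}$ have no neighbour in $J$.

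Let $K'\in\KKK$. By Lemma \ref{cells} ii), $\alpha_{k_a}^{K'}=\alpha_{k_a}^K$ for $a<n$, and $k_0,\dots,k_n$ is an induced path in $\Gamma^{K'}$. Write $\alpha_{k_n}^{K'}=\alpha_{k_n}^K+\xi_{K'}$ with $\xi_{K'}\in\langle\alpha_j^K\mid j\in J\rangle$. Lemma \ref{path}, applied at $K'$, gives a root
\[ \sum_{a=0}^n d_a\alpha_{k_a}^K+d_n\xi_{K'}\in\Omega(v_{k_0}^K),\qquad d_0=1,\quad d_a>0. \]
Its value at $\ell$ is $\alpha_{k_0}^K(\ell)\neq0$, and its coordinates in $B^K$ determine $\xi_{K'}$. By \eqref{eq:fibres}, $\xi_{K'}$ takes infinitely many values. Again this contradicts \eqref{eq:omega}.
\end{proof}

\section{Arrangements of finite width}\label{sec:width}

In this section $(\AAA,T,R)$ is irreducible, locally spherical, of rank three and of finite width, and $T\neq V$. We do not assume $L\ne0$. Our aim is to prove that $T$ is a half-space.

\subsection{The boundary of the cone}

Fix a point $x_0$ in a chamber, and let $R_+$ be the set of roots positive at $x_0$. Cover $R_+$ by finitely many chains contained in $R_+$, and let $\FFF$ be the set of the infinite ones. For $F\in\FFF$ put
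\[ Y_F:=\{x\in\ol T\mid\gamma(x)\le0\text{ for all }\gamma\in F\}. \]

\begin{lem}\label{poly}
Replacing $F$ by an infinite subset does not change $Y_F$. The cone $T$ is an intersection of finitely many open half-spaces.
\end{lem}
\begin{proof}
Let $\gamma\in F$, and choose $y\in T$ with $\gamma(y)<0$. Only finitely many hyperplanes meet $[x_0,y]$. So almost all $\gamma'\in F$ are positive at $y$, and they satisfy $\gamma^+\cap T\subseteq\gamma'^+$. For such $\gamma'$ and $x\in\ol T$, the inequality $\gamma'(x)\le0$ implies $\gamma(x)\le0$. Indeed, otherwise adding to $x$ a small vector of $T$ on which $\gamma'$ is negative would violate the inclusion. This proves the first claim.

By local finiteness, the convex cone $Y_F$ is disjoint from $T$. So it lies in a supporting plane of $T$. A non-zero point of $\partial T$ lies in no closed chamber. By Lemma \ref{descent}, infinitely many roots of some $F\in\FFF$ are negative there, so the point lies in $Y_F$. Thus $\partial T$ is covered by finitely many supporting planes.
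\end{proof}

\begin{remdef}
The two-dimensional faces $\ol T\cap\Pi$ of $\ol T$, where $\Pi$ is a supporting plane, are the \emph{sides} of $T$. For $\alpha\in R$, the set $\alpha^\perp\cap T$ is an open sector of angle at most $\pi$. Its two boundary rays are the \emph{ends} of $\alpha$, and their union is $\alpha^\perp\cap\partial T$.

The sector is tiled by facets of chambers, and all vertices lie in $T$. Hence the vertices in $\alpha^\perp$ form a sequence $(w_n)_{n\in\ZZ}$ whose rays tend to the two ends. Any two consecutive terms span a facet and form a basis of $\Lambda\cap\alpha^\perp$.
\end{remdef}

\begin{lem}\label{approx}
There is a constant $\mu$ with the following property. Let $p$ span an end of a root $\alpha$, and assume that $p$ is a primitive vector of $\Lambda$ if this end is rational. Then there are $F,F'\in\FFF$ and sequences $\gamma_n\in F$, $\gamma_n'\in F'$, each without repetitions, such that
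\begin{enumerate}[label=\roman*)]
\item $\gamma_n$ and $\gamma_n'$ cross, and $\alpha=a_n\gamma_n+b_n\gamma_n'$ with $|a_n|,|b_n|\le\mu$,
\item $\gamma_n(p)$ and $\gamma_n'(p)$ lie in $[-\mu,0)$,
\item $\gamma_n(p)$ and $\gamma_n'(p)$ tend to $0$ if the end is irrational.
\end{enumerate}
In particular, $p\in Y_F\cap Y_{F'}$.
\end{lem}
\begin{proof}
If $R$ is a union of $M$ chains, then all residues of rank two have size at most $M$. Below, ``bounded'' means bounded in terms of $M$. Number the vertices in $\alpha^\perp$ such that their rays tend to $\RR_{\ge0}p$ for $n\to\infty$. Let $\det$ be the determinant with respect to a basis of $\Lambda\cap\alpha^\perp$. Choose its sign such that $h:=\det(\cdot,p)$ is positive on $\alpha^\perp\cap T$.

We have $w_{n-1}+w_{n+1}=c_nw_n$ with $c_n\in\ZZ$. Let $K$ be a chamber with vertices $w_{n-1}$ and $w_n$, and let $\beta\in B^K$ be the root with $\beta(w_n)=1$. Then $c_n=\beta(w_{n+1})$. As $w_{n+1}$ is a vertex of a chamber at distance at most $M$ from $K$, Corollary \ref{bounded} bounds $c_n$. Hence $h(w_{n+1})/h(w_n)$ is bounded.

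Let $\varepsilon=1$ if the end is rational, and let $\varepsilon>0$ be arbitrary otherwise. For every $n_0$, the cone spanned by $w_{n_0}$ and $p$ contains some $y\in\Lambda$ with $0<h(y)\le\varepsilon$. In the rational case, add a large multiple of $p$ to a lattice point with $h=1$. In the irrational case, use Kronecker's theorem. Now $y$ is an $\NN_0$-combination of two consecutive $w_n$ with $n\ge n_0$, so one of them satisfies $h(w_n)\le\varepsilon$.

At least three hyperplanes pass through $w_n$ or through $w_{n+1}$. Otherwise the wall $\alpha^\perp$ of a chamber with these two vertices would give an isolated point of its Dynkin graph. We thus find infinitely many $w_n$, $n>0$, which lie on at least three hyperplanes and for which $h(w_n)$ is bounded. In the irrational case we can moreover arrange that $h(w_n)\to0$.

At each such $w_n$ choose $\gamma,\gamma'\in R_+$ vanishing there, with $\alpha,\gamma,\gamma'$ pairwise non-proportional. Different vertices give different roots. Since $\Vol$ is bounded on crossing pairs, Cramer's rule gives i). On $\alpha^\perp$ we have $\gamma=\pm\Vol(\alpha,\gamma)\det(w_n,\cdot)$. Hence $|\gamma(p)|/h(w_n)$ is bounded, and likewise for $\gamma'$.

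Almost all of the chosen roots are positive at $w_0$, because only finitely many hyperplanes meet $[x_0,w_0]$. They vanish at a positive combination of $w_0$ and $p$, so they are negative at $p$. Passing to a subsequence, we may assume that all $\gamma$ lie in one chain and all $\gamma'$ lie in one chain. The last claim follows from Lemma \ref{poly}.
\end{proof}

\subsection{Counting ends}

Let $\ol T\cap\Pi$ be a side. Call an end in $\Pi$ \emph{generic} if it is not in the boundary, relative to $\Pi$, of any of the convex cones $Y_F\cap\Pi$, $F\in\FFF$. Only finitely many ends in $\Pi$ are not generic. For a generic end, the roots of Lemma \ref{approx} are non-positive on a fixed neighbourhood of $p$ in $\Pi$. So there is a constant $\lambda$, independent of $n$, with
\begin{equation}\label{eq:norm}
\|\gamma_n|_\Pi\|\le\lambda|\gamma_n(p)|,\qquad\|\gamma'_n|_\Pi\|\le\lambda|\gamma'_n(p)|.
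\end{equation}

\begin{lem}\label{ratside}
Generic ends are rational. If $\Pi$ contains infinitely many ends, then $\Pi$ is rational.
\end{lem}
\begin{proof}
Suppose that a generic end of $\alpha$ is irrational. By \eqref{eq:norm} and Lemma \ref{approx} i) and iii), we get $\alpha|_\Pi=0$. This is impossible, since $\alpha^\perp$ meets $T$ and $\Pi$ does not. If $\Pi$ contains infinitely many ends, it is therefore spanned by two rational ones.
\end{proof}

\begin{lem}\label{finends}
If $T$ is not a half-space, then every side contains only finitely many ends.
\end{lem}
\begin{proof}
Suppose that $\ol T\cap\Pi$ contains infinitely many ends. By Lemma \ref{ratside}, $\Pi=\delta^\perp$ for a primitive $\delta\in Q$ which is positive on $T$. Let $p\in\Lambda$ be the primitive vector on a generic end, and apply Lemma \ref{approx}.

By \eqref{eq:norm}, the restrictions of the $\gamma_n$ and $\gamma_n'$ to $\Pi$ are bounded, and they are integral on $\Lambda\cap\Pi$. Passing to a subsequence, we may assume that they are constant, equal to $u$ and $u'$ respectively. These two forms are linearly independent, because the common kernel of $\gamma_n$ and $\gamma_n'$ meets $T$ and so does not lie in $\Pi$. By Lemma \ref{poly},
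\[ D:=Y_F\cap Y_{F'}\cap\Pi=\{x\in\ol T\cap\Pi\mid u(x)\le0,\ u'(x)\le0\}. \]
This is a cone without lines which contains $p$ in its relative interior.

We claim that both boundary rays of $D$ are rational. Let $q$ span one of them. The claim is clear if $u(q)=0$ or $u'(q)=0$. Otherwise $q$ lies on the boundary of the side. Since $T$ is not a half-space, $q$ also lies in a second side $\ol T\cap\Pi'$. Choose $q'$ in that side with $\delta(q')>0$.

We have $\gamma_n=\gamma_1+t_n\delta$ with distinct integers $t_n$, and $t_n\to\infty$ because $\gamma_n(x_0)>0$. So $\gamma_n(q)<0<\gamma_n(q')$ for large $n$, and an end of $\gamma_n$ meets the open segment $(q,q')$. These ends are pairwise distinct, as $\delta$ has no zero on this segment. By Lemma \ref{ratside} the plane $\Pi'$ is rational, and hence so is $\RR q=\Pi\cap\Pi'$.

Let $q_1,q_2\in\Lambda$ be the primitive vectors on the boundary rays of $D$, and write $p=y_1q_1+y_2q_2$ with $y_1,y_2\ge0$. The integers $u(q_i)$ and $u'(q_i)$ are non-positive and not both zero. Therefore
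\[ y_1+y_2\le-u(p)-u'(p)\le2\mu. \]
The cone $D$ depends only on $(F,F')$, and $\mu$ does not depend on $p$. This leaves finitely many possibilities for $p$, a contradiction.
\end{proof}

\begin{prop}\label{rank3}
The cone $T$ is a half-space.
\end{prop}
\begin{proof}
Assume that it is not. Then $\dim L\le1$, and there are only finitely many ends by Lemmas \ref{poly} and \ref{finends}. If the two ends of a root are not opposite, they span its kernel. If they are opposite, they span $L$.

For $L=0$ it follows that $R$ is finite, contrary to $T\neq V$. For $L=\RR\ell\neq0$ it follows that almost all roots vanish at $\ell$. This contradicts Lemma \ref{descent}, since $\ell\in\partial T$ lies in no closed chamber.
\end{proof}

\section{The type of a Weyl groupoid}\label{sec:types}

\subsection{The trichotomy}

\begin{theo}\label{tri}
Let $(\AAA,T,R)$ be an irreducible crystallographic arrangement. Then $T=V$, or $T$ is a half-space, or $T$ contains no affine line.
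\end{theo}
\begin{proof}
Consider a counterexample of minimal rank. Then $L\ne0$ and $\dim V/L\ge2$, so $r\ge3$. By Proposition \ref{locsph} the arrangement is locally spherical.

Suppose that a root $\alpha$ vanishes on $L$ and that $\dim V/L\ge3$. The hyperplane $\alpha^\perp$ is spanned by $r-1\ge3$ vertices of a chamber, so Lemma \ref{restr} applies to it. The closure of $T\cap\alpha^\perp$ is $\ol T\cap\alpha^\perp$, and its largest subspace is $L$, of codimension at least two. This is a counterexample of smaller rank.

Hence either no root vanishes on $L$, or $\dim V/L=2$. In the second case $T$ is the preimage of a sector in the plane $V/L$, and the roots vanishing on $L$ form at most two chains. As $R$ is countable, there is a non-zero $\ell\in L$ such that every root vanishing at $\ell$ vanishes on $L$. By Corollary \ref{colour}, the arrangement has finite width in both cases.

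Let $X$ be spanned by any three vertices of a chamber $K$. The arrangement induced on $T\cap X$ is irreducible, locally spherical and of finite width, and $0\notin T\cap X$. By Proposition \ref{rank3}, $T\cap X$ is a half-space of $X$. Thus $\dim(L\cap X)=2$. So any two vertices of $K$ are linearly dependent modulo $L$, which contradicts $\dim V/L\ge2$.
\end{proof}

\subsection{Affine arrangements}

\begin{theo}\label{aff}
For every $r\ge3$ there is a constant $\mu_r$ with the following property. Let $(\AAA,T,R)$ be irreducible of rank $r$, and let $T$ be a half-space. Then:
\begin{enumerate}[label=\roman*)]
\item The arrangement is locally spherical, and all Cartan entries are greater than $-m_0$.
\item $T=\delta^+$ for a primitive $\delta\in Q$, and $1\le\delta(v)\le\mu_r$ for all vertices $v$.
\item There are a chamber $K$ and $j\in I$ such that $\{\alpha_i^K\mid i\ne j\}\cup\{\delta\}$ is a basis of $Q$ and
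\[ R\subseteq\Big\{\sum_{i\ne j}b_i\alpha_i^K+n\delta\ \Big|\ b_i,n\in\ZZ,\ |b_i|\le\mu_r\Big\}. \]
\end{enumerate}
\end{theo}
\begin{proof}
Write $T=\delta^+$ with $\delta\in V^\ast$, so that $L=\delta^\perp$. No root vanishes on $L$. Hence i) follows from Propositions \ref{locsph} and \ref{sizebound} and Corollary \ref{bounded}. Below, ``bounded'' means bounded in terms of $r$.

ii) Two non-proportional roots cross unless their span contains $\delta$. Fix a chamber $K$ and $0\ne\ell\in L$. Then $\ell$ lies in no closed chamber. Among the first $N^r+1$ roots given by Lemma \ref{descent}, two are congruent modulo $NQ$. They are not proportional, and by Corollary \ref{colour} they do not cross. So they span a plane $U\subset V^\ast$ containing $\delta$. By Corollary \ref{bounded}, their coordinates in $B^K$ are bounded.

Since $r\ge3$, some $0\ne\ell'\in V$ is annihilated by $U$, and $\ell'\in L$ because $\delta\in U$. The same construction for $\ell'$ gives a plane $U'\ni\delta$ spanned by two roots with bounded coordinates. These roots are negative at $\ell'$, so $U'\ne U$. Thus $\RR\delta=U\cap U'$ is defined by linear equations with bounded integral coefficients. We may therefore take $\delta$ primitive in $Q$, and then its coordinates $\delta(v_i^K)$ are bounded. They are positive since $v_i^K\in T$.

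iii) Choose $w\in\Lambda$ with $\delta(w)=1$. It lies in a closed chamber $\ol K$, so it is an $\NN_0$-combination of the vertices of $K$. By ii) it is a vertex $v_j^K$. Thus we may replace $\alpha_j^K$ by $\delta$ in the basis $B^K$ of $Q$.

Let $\beta=\sum_{i\neq j} b_i\alpha_i^K+n\delta$ be a root, and suppose $b_k\ne0$. The forms $\delta$, $\beta$ and $\alpha_i^K$ ($i\ne j,k$) have determinant $\pm b_k$ with respect to any basis of $Q$. The common kernel of the $r-1$ roots among them is a line not contained in $\delta^\perp$. It meets $T$, so it is spanned by a vertex $v$ of some chamber $K'$.

By Corollary \ref{colour}, at most $N^r$ hyperplanes pass through $v$. So the residue of chambers with vertex $v$ has diameter at most $N^r$. By Corollary \ref{bounded}, all roots vanishing at $v$ have bounded coordinates in $B^{K'}$. The same holds for $\delta$ by ii). Computing the determinant in $B^{K'}$ now bounds $b_k$.
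\end{proof}

\begin{prop}\label{converse}
If $R$ is infinite and has finite image in $V^\ast/\RR\delta$ for some $\delta\in V^\ast$, then $T$ is a half-space.
\end{prop}
\begin{proof}
Let $\ell\in\delta^\perp$, and let $x$ be a point of a chamber $K$. The roots take only finitely many values at $\ell$. For each $c>0$, only finitely many roots satisfy $0<\alpha(x)\le c$, since these lie in $\sum_i\NN_0\alpha_i^K$. So only finitely many roots are positive on $K$ and negative at $x+\ell$. Lemma \ref{descent} gives $x+\ell\in\ol T$. Letting $x$ tend to $0$, we obtain $\delta^\perp\subseteq L$. Finally, $T\ne V$ because $R$ is infinite.
\end{proof}

\begin{fol}\label{cor:main}
Theorems \ref{intro1} and \ref{intro2} hold.
\end{fol}
\begin{proof}
Let $(\AAA,T,R)$ correspond to the Cartan graph as in Theorem \ref{thm:CMW}, and identify $\RR^I$ with $V^\ast$ by means of $B^a$. Then $Z^a$ consists of the forms which are non-negative on all chambers. So it is the cone dual to $\ol T$, and its dimension is $r-\dim L$. Theorem \ref{intro1} now follows from Theorem \ref{tri}. Theorem \ref{intro2} follows from Theorem \ref{aff} and Proposition \ref{converse}.
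\end{proof}

\begin{rem}
In rank at least three, type (Ind) can often be recognized locally. By Propositions \ref{locsph} and \ref{sizebound} and Corollary \ref{bounded}, a single infinite proper residue forces it, and so does a single Cartan entry $\le-m_0$. We have not tried to optimize $m_0$. For finite arrangements the entries are at least $-7$ by \cite{CH12}.
\end{rem}

\subsection{Examples}\label{sec:ex}

\begin{exmp}
Theorem \ref{tri} needs the crystallographic property. Let $T=\{(x,y,z)\in\RR^3\mid y,z>0\}$, and let $\AAA$ consist of the planes
\[ t^2z-tx-y=0\quad(t=\pm2^n),\qquad\qquad y=2^nz,\qquad\qquad n\in\ZZ. \]
For $z=1$ and $y>0$, the polynomial $t^2-xt-y$ has zeros $t_+>0>t_-$ with $t_+t_-=-y$. The map $(x,y)\mapsto(a,b)=(\log_2t_+,\log_2(-t_-))$ is a homeomorphism from the upper half-plane onto $\RR^2$. It takes our lines to the lines $a\in\ZZ$, $b\in\ZZ$ and $a+b\in\ZZ$.

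So the arrangement is locally finite, and each cell is a bounded convex region with three sides. Thus $(\AAA,T)$ is a Tits arrangement with the irreducible chamber complex of type $\tilde A_2$. But $T$ contains a line and is neither $V$ nor a half-space. The lines are taken from a hexagonal web of Graf and Sauer \cite{GS24}. Affine Tits arrangements arising from cubic curves in a similar way are studied in \cite{CG17}.
\end{exmp}

\begin{exmp}
Theorem \ref{aff} needs $r\ge3$. Let $T\subset\RR^2$ be a half-plane bounded by an irrational line $\RR p$, and let $w\in\ZZ^2\cap T$ be primitive. The continued fraction algorithm subdivides the two cones spanned by $w$ and $\pm p$ into infinitely many cones spanned by bases of $\ZZ^2$, with rays accumulating only at $\pm p$. The lines through these rays, with primitive integral forms as roots, give a crystallographic arrangement on $T$. Here $T\neq\delta^+$ for all $\delta\in Q$.
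\end{exmp}

\begin{exmp}
Let $n\ge3$, let $x_1,\dots,x_n,\delta$ be a basis of $V^\ast$, and let $T=\delta^+$. For arbitrary subsets $S_1,\dots,S_n\subseteq\ZZ$ put
\[ R=\{\pm x_i\pm x_j+k\delta\mid i<j,\ k\in\ZZ\}\cup\{\pm(2x_i-k\delta)\mid 1\le i\le n,\ k\in S_i\}. \]
This set lies between the real roots of types $\tilde D_n$ and $\tilde C_n$. Each chamber of $\tilde D_n$ is cut by exactly two further hyperplanes of $\tilde C_n$, and we keep none, one or both of them. Up to the Weyl group of $\tilde C_n$, each resulting chamber is therefore the simplicial cone with root basis
\[ \beta_0,\ x_1-x_2,\ \dots,\ x_{n-1}-x_n,\ \beta_n, \]
where $\beta_0\in\{\delta-2x_1,\ \delta-x_1-x_2\}$ and $\beta_n\in\{2x_n,\ x_{n-1}+x_n\}$.

All these bases generate the root lattice of $\tilde C_n$, so $R$ is crystallographic, and it is irreducible. An equivalence between two of these arrangements preserves this lattice, so each equivalence class is countable. We obtain uncountably many inequivalent Cartan graphs of type (Aff) and rank $n+1$.
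\end{exmp}

\end{document}
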